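# A Short Proof of the Risk Bounds for Maximum Likelihood Estimation of Entropy and Power Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Venkat, Han, and Weissman determined, up to constant factors, the worst case squared error risk of the Maximum Likelihood Estimator (MLE) of the Shannon entropy $H(P)$ and of the power sums $F_\alpha(P)$, $\alpha>0$. We give a short, self-contained proof of their theorems, with equal or better explicit constants.

The upper bounds come from the empirical frequency of the first observed symbol: its conditional mean controls the bias, and its inverse moment controls the variance. The lower bounds come from Jensen's inequality applied to a Taylor remainder, and from the Cramér–Rao inequality integrated along a line segment. No approximation theory, tail bound, or previously known minimax bound is used.

One explicit lower bound in the original statement is false for $\alpha$ close to $1$. We give a counterexample and a replacement of the same order, so all rates are unaffected.

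## I. Introduction

Two basic measures of the spread of a discrete distribution $P=(p_1,\dots,p_S)$ are the Shannon entropy and the power sum,
$$H(P)=-\sum_{i=1}^S p_i\ln p_i,\qquad F_\alpha(P)=\sum_{i=1}^S p_i^\alpha,\quad \alpha>0 .$$
Given $n$ independent samples, the MLE evaluates these functionals at the empirical distribution $P_n$. Classical asymptotics describe it well for fixed $S$, but not when $S$ grows with $n$.

Jiao, Venkat, Han, and Weissman [1] settled the nonasymptotic problem. Their results show that the MLE needs $n\gg S$ samples for $H$, and $n\gg S^{1/\alpha}$ samples for $F_\alpha$ with $\alpha<1$. Minimax rate-optimal estimators save a logarithmic factor in both cases [2], [3].

Several other works treat parts of the problem. For entropy, Antos and Kontoyiannis [4] gave a variance bound of order $(\ln n)^2/n$, and Paninski [5] gave the bias bound $\ln(1+(S-1)/n)$. Wu and Yang [3, Prop. 1] gave a compact proof of the entropy rate, without explicit constants. It combines Paninski's bound, Pinsker's inequality, Steele's inequality with a Chernoff bound, and Le Cam's method. Acharya *et al.* [6] studied the sample complexity of the empirical power sum under Poisson sampling. Fukuchi and Sakuma [7] extended the analysis for $3/2\le\alpha\le2$ to general additive functionals, using moduli of smoothness.

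The contribution of this paper is one elementary argument for the main results of [1], namely its Theorems 1–3 and Corollaries 1–3. It treats entropy and all powers together, and never separates small probabilities from large ones. The table shows what is replaced.

| Task | Tools in [1] | Here |
|---|---|---|
| Bias, upper bound | Positive linear operators, ordinary and Ditzian–Totik moduli, Paninski's bound | Jensen's inequality (Lemma 3) |
| Variance, upper bound | Bounded differences, Efron–Stein, negative association, Chernoff bounds, Taylor estimates | Deleting one sample (Lemma 2) |
| Bias, lower bound | Estimates of Braess and Sauer [8], Taylor polynomials up to degree five | Jensen's inequality (Lemma 3) |
| Lower bounds of order $1/n$ | Van Trees inequality, minimax bounds from [2] and [3] | One integral (Lemma 4) |

The individual devices are classical, and we credit each where it appears. The separate results of [1] on Dirichlet priors are not considered.

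Section II fixes notation and Section III states the results. Section IV proves four lemmas, from which Sections V and VI deduce the upper and lower bounds. The Appendix compares our bounds with those printed in [1], including the one that needs correction.

## II. Preliminaries

Let $S\ge2$ and $n\ge1$, and write $s=S\wedge n$, where $\wedge$ and $\vee$ denote minimum and maximum. Let $\mathcal M_S$ be the set of distributions on $\{1,\dots,S\}$. The samples $Z_1,\dots,Z_n$ are i.i.d. with law $P$, and $P_n=(\hat p_1,\dots,\hat p_S)$ is their empirical distribution. For $\alpha\ne1$, set
$$R_\alpha=\sup_{P\in\mathcal M_S}\mathbb E_P\big(F_\alpha(P_n)-F_\alpha(P)\big)^2 .$$
Define $R_H$ in the same way for $H(P_n)$. Define $R_{\rm MM}$ for the Miller–Madow estimator, which as in [1] is $H(P_n)+\frac{S-1}{2n}$. Constants implicit in $\asymp$ depend only on $\alpha$.

To treat all functionals together, we let $\alpha=1$ stand for entropy and put
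$$\ell(x)=\int_1^x u^{\alpha-2}\,du,\qquad f(x)=x\,\ell(x),\qquad f(0)=0 .$$
Thus $f(x)=(x^\alpha-x)/(\alpha-1)$ for $\alpha\ne1$, and $f(x)=x\ln x$ for $\alpha=1$. In every case $f$ is continuous on $[0,1]$ and $f''(x)=\alpha x^{\alpha-2}$ for $x>0$. For $nX\sim\mathsf B(n,p)$, let
$$b(p)=\mathbb Ef(X)-f(p).$$
Then $b\ge0$ by convexity, and $b(0)=b(1)=0$. The biases are
$$\mathbb EF_\alpha(P_n)-F_\alpha(P)=(\alpha-1)\sum_i b(p_i),\qquad H(P)-\mathbb EH(P_n)=\sum_i b(p_i),\tag{1}$$
with $\alpha=1$ in the second formula. Symbols of probability zero are omitted from such sums.

## III. Main results

### A. Estimating $F_\alpha(P)$

**Theorem 1 (Upper bounds).** *In each of the following bounds, the first term bounds the squared bias and the second bounds the variance.*

1. *For $\alpha\ge2$,*
$$R_\alpha\le\Big(\frac{\alpha(\alpha-1)}{2n}\Big)^2+\frac{\alpha^2}{4n}.$$
2. *For $1<\alpha<2$,*
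$$R_\alpha\le\Big(\frac1{n^{\alpha-1}}\wedge\frac{(\alpha-1)S^{2-\alpha}}{n}\Big)^2+\frac{\alpha^2}{4n}.$$
3. *For $1/2\le\alpha<1$,*
$$R_\alpha\le\Big(\frac S{n^\alpha}\wedge S^{1-\alpha}\Big)^2+\frac{s^{2-2\alpha}}{n}.$$
4. *For $0<\alpha<1/2$,*
$$R_\alpha\le\Big(\frac S{n^\alpha}\wedge S^{1-\alpha}\Big)^2+\frac{s}{n^{2\alpha}}.$$

Parts 1 and 2 also hold for $S=\infty$, with the same proof.

**Theorem 2 (Lower bounds).**

1. *For every $\alpha\ne1$,*
$$R_\alpha\ge\frac{(S^{1-\alpha}-1)^2}{(2+\pi\sqrt n)^2}.$$
2. *For $1<\alpha<2$,*
$$R_\alpha\ge\Big(\frac{\alpha(\alpha-1)}{4}\cdot\frac{(s-1)s^{1-\alpha}}{n}\Big)^2 .$$
3. *For $0<\alpha<1$ and $n\ge S$,*
$$R_\alpha\ge\frac{\alpha^2(1-\alpha)^2}{16\,n^{2\alpha}}(S-1)^2\Big(1-\frac1n\Big)^2 .$$

Note that $(2+\pi\sqrt n)^2\le27n$ for all $n$, and $(2+\pi\sqrt n)^2\le21n$ for $n\ge2$.

**Corollary 1.** *Fix $\alpha>1$. For all $S$ and $n$,*
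$$R_\alpha\asymp\begin{cases}\dfrac{(S\wedge n)^{4-2\alpha}}{n^2}+\dfrac1n,&1<\alpha<3/2,\\[2mm] \dfrac1n,&\alpha\ge3/2.\end{cases}$$
*In particular, $\sup_S R_\alpha\asymp n^{-2(\alpha-1)}$ in the first case and $\sup_S R_\alpha\asymp n^{-1}$ in the second.*

**Corollary 2.** *Fix $0<\alpha<1$. For $n\ge S$,*
$$R_\alpha\asymp\begin{cases}\dfrac{S^2}{n^{2\alpha}}+\dfrac{S^{2-2\alpha}}{n},&1/2<\alpha<1,\\[2mm] \dfrac{S^2}{n^{2\alpha}},&0<\alpha\le1/2.\end{cases}$$
*The risk tends to zero if and only if $n\gg S^{1/\alpha}$.*

### B. Estimating $H(P)$

**Theorem 3.** *For all $S$ and $n$,*
$$R_H\le\ln^2\Big(1+\frac{S-1}{n}\Big)+\frac{(\ln n)^2\wedge(1+\ln S)^2}{n},\tag{2}$$
$$R_H\ge\Big(\frac{S-1}{2n+2S/3}\Big)^2\vee\frac{\ln^2S}{(2+\pi\sqrt n)^2},\tag{3}$$
$$R_{\rm MM}\ge\Big(\frac{S-1}{2n}\Big)^2\vee\frac{\ln^2S}{(2+\pi\sqrt n)^2}.\tag{4}$$

**Corollary 3.** *For $n\ge S$,*
$$R_H\asymp\frac{S^2}{n^2}+\frac{\ln^2S}{n}.$$
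*The risk tends to zero if and only if $n\gg S$.*

## IV. Fundamental ideas of our analysis

Let
$$Y=\hat p_{Z_1}\in\{1/n,2/n,\dots,1\}$$
be the empirical frequency of the first observed symbol. This is an instance of size biasing [9]. The corresponding binomial identity is also used for the bias of empirical entropy in [10].

**Lemma 1.** *For any function $g$,*
$$\mathbb E\big[g(Y)\mathbf 1(Z_1=i)\big]=\mathbb E\big[\hat p_i\,g(\hat p_i)\big],\tag{5}$$
*where $0\cdot g(0)=0$. Moreover, for $p_i>0$,*
$$\mathbb E[Y\mid Z_1=i]=p_i+\frac{1-p_i}{n},\qquad\text{and}\qquad\mathbb E[1/Y]\le s .$$

*Proof.* By symmetry, $\mathbb E[g(\hat p_i)\mathbf 1(Z_j=i)]$ does not depend on $j$. Averaging over $j$ gives (5). Given $Z_1=i$, we have $nY-1\sim\mathsf B(n-1,p_i)$, which gives the conditional mean. Finally, take $g(y)=1/y$ in (5) and sum over $i$. This shows that $\mathbb E[1/Y]$ is the expected number of distinct symbols observed, which is at most $s$. ∎

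### A. Variance

Deleting one sample changes only one term of an additive functional. We therefore use the deletion form of the Efron–Stein inequality [11], as is done for occupancy counts in [12], and include its proof. For entropy, [1] and [5] reach a similar expression by resampling.

**Lemma 2.** *Let $h:[0,1]\to\mathbb R$ satisfy $h(0)=0$, and put $D(y)=n\big(h(y)-h(y-1/n)\big)$. For every constant $c$,*
$$\mathsf{Var}\Big(\sum_i h(\hat p_i)\Big)\le\frac1n\,\mathbb E\big(D(Y)-c\big)^2 .$$

*Proof.* Let $T=\sum_ih(\hat p_i)$ and $U_j=(D(\hat p_{Z_j})-c)/n$. Up to the constant $c/n$, the variable $T-U_j$ is the same sum computed without the $j$th sample, still with denominator $n$. So it is a function of the other samples only.

Write $\mathbb E_j$ for expectation given $Z_1,\dots,Z_j$. By independence,
$$\mathbb E_jT-\mathbb E_{j-1}T=\mathbb E_jU_j-\mathbb E_{j-1}U_j,$$
and the right side has second moment at most $\mathbb EU_j^2$. These martingale differences are orthogonal and sum to $T-\mathbb ET$. Hence $\mathsf{Var}(T)\le\sum_j\mathbb EU_j^2=n\,\mathbb EU_1^2$. ∎

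### B. Bias

For $\alpha\le2$, the function $\ell$ is concave and $f''$ is convex. Each of these facts gives one side of the following estimate.

**Lemma 3.** *Let $0<p\le1$. If $0<\alpha\le2$, then*
$$\frac{\alpha p(1-p)}{2n}\Big(p+\frac1{3n}\Big)^{\alpha-2}\le b(p)\le p\Big[\ell\Big(p+\frac{1-p}{n}\Big)-\ell(p)\Big].\tag{6}$$
*If $\alpha\ge2$, then $b(p)\le\alpha p(1-p)/(2n)$.*

*Proof.* We may assume $p<1$. Consider a symbol $i$ with $p_i=p$. For $\alpha\le2$, Lemma 1 and Jensen's inequality give
$$\mathbb Ef(\hat p_i)=p\,\mathbb E[\ell(Y)\mid Z_1=i]\le p\,\ell\Big(p+\frac{1-p}n\Big).$$
This is the upper bound in (6).

For the other bounds, Taylor's formula gives
$$b(p)=\mathbb E\Big[(X-p)^2\int_0^1(1-t)\,f''\big(p+t(X-p)\big)\,dt\Big].$$
The formula remains valid at $X=0$, by continuity of $f$ and monotone convergence.

Put $\sigma^2=\mathbb E(X-p)^2=p(1-p)/n$. Let $\tilde X$ have the law of $X$ reweighted by $(X-p)^2/\sigma^2$, and let $\tau$ be independent of it with density $2(1-t)$ on $[0,1]$. Then $W=p+\tau(\tilde X-p)$ lies in $(0,1]$, and
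$$b(p)=\frac{\alpha\sigma^2}{2}\,\mathbb EW^{\alpha-2},\qquad \mathbb EW=p+\frac{\mathbb E(X-p)^3}{3\sigma^2}=p+\frac{1-2p}{3n}.$$
If $\alpha\ge2$, then $W^{\alpha-2}\le1$. If $\alpha\le2$, the function $w^{\alpha-2}$ is convex and nonincreasing, so
$$\mathbb EW^{\alpha-2}\ge(\mathbb EW)^{\alpha-2}\ge\Big(p+\frac1{3n}\Big)^{\alpha-2}.\qquad∎$$

When $p\ge1/n$, we have $p+\frac1{3n}\le\frac43p$. Since $(4/3)^{\alpha-2}>1/2$, it follows that
$$b(p)\ge\frac{\alpha}{4n}\,p^{\alpha-1}(1-p)\qquad(0<\alpha\le2,\ p\ge1/n).\tag{7}$$

Applying Jensen's inequality inside a Taylor remainder is familiar from a standard proof of Pinsker's inequality [13]. Replacing $w^{\alpha-2}$ by its tangent at $p$ would instead give the cubic estimate that [1] obtains from [8].

### C. Lower bounds

The worst case root mean square error of any estimator is at least of order $n^{-1/2}$ times the range of the functional. This removes the need to construct a nearby pair of distributions for each functional. The use of the Cramér–Rao inequality as a differential inequality goes back to Hodges and Lehmann [14]; see [15] for related bounds along paths of distributions.

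**Lemma 4.** *Let $F$ be any real functional on $\mathcal M_S$, with $S$ finite, and let $\hat F$ be any estimator with worst case squared error risk $R$. For all $Q_0,Q_1\in\mathcal M_S$,*
$$|F(Q_1)-F(Q_0)|\le(2+\pi\sqrt n)\sqrt R .$$

*Proof.* Let $Q_t=(1-t)Q_0+tQ_1$ and $m(t)=\mathbb E_{Q_t}\hat F$, which is a polynomial in $t$. For $0<t<1$, put $\xi=(Q_1-Q_0)/Q_t$ on the support of $Q_t$. Then $\mathbb E_{Q_t}\xi(Z_1)=0$. Since $(Q_1(i)-Q_0(i))^2\le Q_1(i)^2+Q_0(i)^2$,
$$\mathbb E_{Q_t}\xi(Z_1)^2\le\sum_i\Big(\frac{Q_1(i)}{t}+\frac{Q_0(i)}{1-t}\Big)=\frac1{t(1-t)} .$$
Differentiating the product measure and applying the Cauchy–Schwarz inequality gives
$$|m'(t)|=\Big|\mathbb E_{Q_t}\Big[\big(\hat F-F(Q_t)\big)\sum_{j=1}^n\xi(Z_j)\Big]\Big|\le\sqrt{\frac{nR}{t(1-t)}} .$$
Integration yields $|m(1)-m(0)|\le\pi\sqrt{nR}$. Finally, $|m(t)-F(Q_t)|\le\sqrt R$ at $t=0$ and at $t=1$. ∎

## V. Proofs of the upper bounds

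The risk is the squared bias plus the variance, so Theorem 1 and (2) follow from the next two subsections.

### A. Bounding the bias

We insert the upper bounds of Lemma 3 into (1).

**1) $\alpha\ge2$.** Since $\sum_ip_i(1-p_i)\le1$, the bias is at most $\alpha(\alpha-1)/(2n)$.

**2) $1<\alpha<2$.** The function $x^{\alpha-1}$ is subadditive and lies below its tangents. Therefore
$$(\alpha-1)b(p)\le p\Big[\Big(p+\frac1n\Big)^{\alpha-1}-p^{\alpha-1}\Big]\le\frac p{n^{\alpha-1}}\wedge\frac{(\alpha-1)p^{\alpha-1}}{n}.$$
Now sum, using $\sum_ip_i=1$ and $\sum_ip_i^{\alpha-1}\le S^{2-\alpha}$.

**3) $0<\alpha<1$.** Using $p^\alpha\le(p+1/n)^\alpha$, we get
$$(1-\alpha)b(p)\le p^\alpha-p\Big(p+\frac1n\Big)^{\alpha-1}\le\frac1n\Big(p+\frac1n\Big)^{\alpha-1}\le n^{-\alpha}.$$
So the absolute bias is at most $Sn^{-\alpha}$. The bias is nonpositive and $F_\alpha(P_n)\ge0$, so the absolute bias is also at most $F_\alpha(P)\le S^{1-\alpha}$.

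**4) Entropy.** Concavity of the logarithm recovers Paninski's bound [5]:
$$\sum_ib(p_i)\le\sum_ip_i\ln\Big(1+\frac{1-p_i}{np_i}\Big)\le\ln\Big(1+\frac{S-1}n\Big).$$

### B. Bounding the variance

We apply Lemma 2 with $h(x)=x^\alpha$ or $h(x)=x\ln x$, and use $\mathbb E[1/Y]\le s$.

**1) $\alpha>1$.** Here $0\le D\le\alpha$. Taking $c=\alpha/2$ bounds the variance by $\alpha^2/(4n)$.

**2) $0<\alpha<1$.** The inequality $(y-1/n)^\alpha\ge(y-1/n)y^{\alpha-1}$ gives $0\le D(y)\le y^{\alpha-1}$. With $c=0$,
$$\mathsf{Var}(F_\alpha(P_n))\le\frac1n\,\mathbb E(1/Y)^{2-2\alpha}.$$
For $\alpha\ge1/2$, Jensen's inequality bounds this by $s^{2-2\alpha}/n$. For $\alpha<1/2$, we have $(1/Y)^{2-2\alpha}\le n^{1-2\alpha}/Y$, which gives $s/n^{2\alpha}$.

**3) Entropy.** For $y=k/n$,
$$D(y)=\ln y+\theta_k,\qquad\theta_1=0,\qquad\theta_k=(k-1)\ln\frac k{k-1}\quad(k\ge2).$$
We have $0\le\theta_k\le1$. Also $\theta_k\le\ln k$, with equality for $k\le2$ and because $\ln k>1$ for $k\ge3$. Hence
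$$|D(y)|\le\ln n,\qquad|D(y)-1|\le1+\ln(1/y).$$
The choice $c=0$ bounds the variance by $(\ln n)^2/n$. The function $(1+\ln u)^2$ is increasing and concave for $u\ge1$, so the choice $c=1$ gives
$$\mathsf{Var}(H(P_n))\le\frac{(1+\ln\mathbb E[1/Y])^2}{n}\le\frac{(1+\ln S)^2}{n}.\qquad∎$$

## VI. Proofs of the lower bounds

### A. Lower bounds valid for every estimator

Apply Lemma 4 to a point mass and the uniform distribution on $S$ symbols. At these two distributions, $F_\alpha$ takes the values $1$ and $S^{1-\alpha}$, and $H$ takes the values $0$ and $\ln S$. This proves part 1 of Theorem 2 and the second terms of (3) and (4).

For the remaining bounds it suffices to find a distribution with large bias.

### B. Lower bounds for $F_\alpha(P)$ when $1<\alpha<2$

Take $P$ uniform on $s$ symbols. Since $1/s\ge1/n$, (1) and (7) show that the bias is at least
$$(\alpha-1)\,s\cdot\frac\alpha{4n}\,s^{1-\alpha}\Big(1-\frac1s\Big)=\frac{\alpha(\alpha-1)}4\cdot\frac{(s-1)s^{1-\alpha}}n .$$
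This proves part 2 of Theorem 2.

### C. Lower bounds for $F_\alpha(P)$ when $0<\alpha<1$

As in [1], give $S-1$ symbols probability $1/n$ each, and put the remaining mass on the last symbol. By (1), (7), and $b\ge0$, the absolute bias is at least
$$\frac{\alpha(1-\alpha)}{4n^\alpha}(S-1)\Big(1-\frac1n\Big).$$
This proves part 3 of Theorem 2.

### D. Lower bounds for $H(P)$

At the uniform distribution, (6) shows that the absolute bias of the MLE is
$$S\,b(1/S)\ge\frac{1-1/S}{2n}\Big(\frac1S+\frac1{3n}\Big)^{-1}=\frac{S-1}{2n+2S/3}.$$
At a point mass, $H(P_n)=H(P)=0$, so the Miller–Madow estimator has error exactly $(S-1)/(2n)$. This completes (3) and (4). ∎

The last step uses that the correction in [1] involves the alphabet size, rather than the number of observed symbols. The proof in [1] also gives a second-order bias estimate at the uniform distribution. That estimate is not part of its theorem, and we do not need it.

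### E. Proofs of the corollaries

We use $x\vee y\ge(x+y)/2$ to combine lower bounds.

For $1<\alpha<2$, the bias bound of Theorem 1 is at most $s^{2-\alpha}/n$. Part 2 of Theorem 2 matches it when $n\ge2$, and part 1 matches it when $n=1$. Part 1 also gives $R_\alpha\ge(1-2^{1-\alpha})^2/(27n)$ for all $\alpha>1$. When $\alpha\ge3/2$, the squared bias is $O(1/n)$. This proves Corollary 1.

For $n\ge S$ and $\alpha<1$, we have
$$(S-1)(1-1/n)\ge S/4,\qquad S^{1-\alpha}-1\ge(1-2^{\alpha-1})S^{1-\alpha}.$$
Theorems 1 and 2 then give the rates in Corollary 2. For $\alpha\le1/2$, the variance bound $S/n^{2\alpha}$ is absorbed by $S^2/n^{2\alpha}$. The rate in Corollary 3 is immediate from (2) and (3).

Finally, $R_\alpha$ and $R_H$ are nondecreasing in $S$. For $\alpha<1$ and for entropy, they are therefore bounded away from zero when $S>n$: compare with alphabet size $n$ if $n\ge2$, and use Section VI-A if $n=1$. The consistency statements follow. ∎

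## Appendix: Comparison with the bounds printed in [1]

This appendix checks constants only. The proofs above do not depend on it.

### A. Theorem 1 of [1]

For $\alpha\ge2$ the statements coincide. For $1<\alpha<2$ the variance bounds coincide, and the bias bound of [1] is
$$\frac4{n^{\alpha-1}}\wedge\frac{3S^{1-\alpha/2}}{n^{\alpha/2}}\wedge\frac{5C_{\alpha,n}S}{2n}.$$
For $\alpha<1$ its bias bound is
$$\frac{3S^{1-\alpha/2}}{2n^{\alpha/2}}\wedge\frac{5S}{2n^\alpha},$$
and its variance bound is at least $10S^{2-2\alpha}/n$ for $\alpha\ge1/2$, and at least $10S/n^{2\alpha}$ for $\alpha<1/2$.

In both ranges, $x\wedge y\le\sqrt{xy}$ shows that our bias bound is at most $S^{1-\alpha/2}n^{-\alpha/2}$. So only the term with $C_{\alpha,n}$ needs checking.

By definition, $C_{\alpha,n}$ is $n$ times the supremum of
$$\Delta=(x+\delta)^\alpha+(x-\delta)^\alpha-2x^\alpha$$
over $x\pm\delta\in[0,1]$ with $\delta^2\le x(1-x)/n$. The second derivative of $x^\alpha$ is convex, so $\Delta\ge\alpha(\alpha-1)x^{\alpha-2}\delta^2$. Taking $x=1/2$ and $\delta^2=1/(4n)$ gives
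$$C_{\alpha,n}\ge\alpha(\alpha-1)2^{-\alpha}\ge\frac{\alpha-1}2 .$$
Hence $(\alpha-1)S^{2-\alpha}/n\le5C_{\alpha,n}S/(2n)$, as required.

The boundedness of $C_{\alpha,n}$ asserted in [1] is also immediate. Multiplying $(1+z)^{\alpha-1}\le1+(\alpha-1)z$ by $1+z$, for $z=\pm\delta/x$, gives $\Delta\le2(\alpha-1)x^{\alpha-2}\delta^2\le2(\alpha-1)/n$.

### B. Theorem 2 of [1]

- For $\alpha\ge3/2$, it asserts $R_\alpha\ge C_\alpha/n$. Our part 1 gives this with $C_\alpha=(1-2^{1-\alpha})^2/27$.
- For $1<\alpha<3/2$ and $S=cn$, it asserts $\liminf_n n^{2(\alpha-1)}R_\alpha>0$. Our part 2 bounds this limit below by $\alpha^2(\alpha-1)^2(c\wedge1)^{4-2\alpha}/16$.
- For $0<\alpha<1/2$ and $n\ge S$, it asserts $R_\alpha\ge B^2/36$, where $B=\alpha(1-\alpha)(S-1)(1-1/n)n^{-\alpha}$. Our part 3 gives $B^2/16$.

For $1/2\le\alpha<1$ and $n\ge S$, the printed assertion is
$$R_\alpha\ge\frac{B^2}{72}+\frac{\alpha^2}{64en}\Big[u-v-\frac{1-\alpha}{4n}(u+v)\Big]^2-\frac12e^{-n/4}S^{2(1-\alpha)},\tag{8}$$
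where $u=(2(S-1))^{1-\alpha}$ and $v=2^{-\alpha}$.

*Inequality (8) is false in general.* Take $S=2$ and $n=100$, and let $\alpha\uparrow1$. Both $F_\alpha(P)$ and $F_\alpha(P_n)$ lie in $[1,2^{1-\alpha}]$, so $R_\alpha\to0$. The right side of (8) tends to $\frac1{25600e}-\frac12e^{-25}>0$.

Averaging our parts 1 and 3 gives a replacement, valid for all $0<\alpha<1$ and $n\ge S$:
$$R_\alpha\ge\frac{B^2}{32}+\frac{(S^{1-\alpha}-1)^2}{42n}.\tag{9}$$
For each fixed $\alpha$, this has the order $S^2/n^{2\alpha}+S^{2-2\alpha}/n$ that [1] deduces from (8).

Moreover, (9) implies (8) as printed whenever $S^{1-\alpha}\ge3/2$. Indeed, $u\ge2v$, so the bracket in (8) lies in $[0,u-v]$. Since $\alpha2^{1-\alpha}\le\alpha(2-\alpha)\le1$,
$$\alpha(u-v)\le S^{1-\alpha}-\tfrac12\le2(S^{1-\alpha}-1).$$
The claim follows because $16e>42$.

### C. Theorem 3 of [1]

Its upper bound is (2) with $2(\ln S+3)^2$ in place of the smaller quantity $(1+\ln S)^2$. Its lower bounds, for $n\ge15S$, are
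$$R_H\ge\frac12(A+A')^2+c\,\frac{\ln^2S}n,\qquad R_{\rm MM}\ge\frac12A'^2+c\,\frac{\ln^2S}n,$$
where $c>0$ is universal and
$$A=\frac{S-1}{2n},\qquad A'=\frac{S^2}{20n^2}-\frac1{12n^2}.$$
In this range, $0\le A'\le S/(300n)\le A/75$. Therefore
$$\frac{S-1}{2n+2S/3}\ge\frac{45}{46}A\ge0.96\,(A+A').$$
Applying $x\vee y\ge\frac34x+\frac14y$ to (3) and (4) gives both lower bounds with $c=1/108$.

## References

[1] J. Jiao, K. Venkat, Y. Han, and T. Weissman, "Maximum likelihood estimation of functionals of discrete distributions," *IEEE Trans. Inf. Theory*, vol. 63, 2017. Statements are quoted from arXiv:1406.6959.

[2] J. Jiao, K. Venkat, Y. Han, and T. Weissman, "Minimax estimation of functionals of discrete distributions," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[3] Y. Wu and P. Yang, "Minimax rates of entropy estimation on large alphabets via best polynomial approximation," *IEEE Trans. Inf. Theory*, vol. 62, 2016; arXiv:1407.0381.

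[4] A. Antos and I. Kontoyiannis, "Convergence properties of functional estimates for discrete distributions," *Random Structures & Algorithms*, vol. 19, 2001.

[5] L. Paninski, "Estimation of entropy and mutual information," *Neural Computation*, vol. 15, 2003.

[6] J. Acharya, A. Orlitsky, A. T. Suresh, and H. Tyagi, "Estimating Rényi entropy of discrete distributions," *IEEE Trans. Inf. Theory*, vol. 63, 2017; arXiv:1408.1000.

[7] K. Fukuchi and J. Sakuma, "Minimax optimal additive functional estimation with discrete distribution," arXiv:1812.00001.

[8] D. Braess and T. Sauer, "Bernstein polynomials and learning theory," *J. Approx. Theory*, vol. 128, 2004.

[9] R. Arratia, L. Goldstein, and F. Kochman, "Size bias for one and all," *Probability Surveys*, vol. 16, 2019.

[10] T. Hashino and K. Tsukuda, "Asymptotic bias of the plug-in Shannon entropy estimator under a regularly varying occupancy model," arXiv:2607.27721.

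[11] B. Efron and C. Stein, "The jackknife estimate of variance," *Ann. Statist.*, vol. 9, 1981.

[12] A. Ben-Hamou, S. Boucheron, and M. I. Ohannessian, "Concentration inequalities in the infinite urn scheme for occupancy counts and the missing mass, with applications," *Bernoulli*, vol. 23, 2017; arXiv:1412.8652.

[13] D. Pollard, *A User's Guide to Measure Theoretic Probability*. Cambridge University Press, 2002.

[14] J. L. Hodges and E. L. Lehmann, "Some applications of the Cramér–Rao inequality," in *Proc. Second Berkeley Symp. Math. Statist. Probab.*, 1951.

[15] A. Derumigny and J. Schmidt-Hieber, "On lower bounds for the bias-variance trade-off," *Ann. Statist.*, vol. 51, 2023; arXiv:2006.00278.
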